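\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\vN}{vN}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{hjorth}{Theorem (Hjorth)}
\newtheorem*{mekler}{Theorem (Mekler, Friedman--Stanley)}

\title[Non-classification of factors]{An elementary proof of the non-classification of von Neumann factors}
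\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sasyk and T\"ornquist that separable factors of type $\II_1$, $\II_\infty$ or $\III_\lambda$ are not classifiable by countable structures. A single estimate, based on property (T) for $\SL(3,\Z)$, handles all types at once. The same family of crossed products also shows that isomorphism of $\II_1$ factors is Borel complete.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, von Neumann algebras act on separable Hilbert spaces, and $\simeq$ denotes isomorphism. Effros \cite{effros1,effros2} made the set $\vN(\cH)$ of von Neumann algebras on an infinite dimensional Hilbert space $\cH$ into a standard Borel space. The factors of any given type form a Borel subset, so the difficulty of classifying them can be measured by descriptive set theory.

A \emph{Borel reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a Borel map $f$ between the underlying spaces with $xEy\iff f(x)Ff(y)$. For a countable language $\cL$, write $\Mod(\cL)$ for the Polish space of $\cL$-structures on $\N$. One calls $E$ \emph{classifiable by countable structures} when it admits a Borel reduction to isomorphism in some $\Mod(\cL)$.

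The following results were announced by Sasyk and T\"ornquist in \cite{st-bsl} and proved by them in \cite{st}. The first is our main subject.

\begin{theorem}\label{t1}
Fix one of the types $\II_1$, $\II_\infty$, $\III_\lambda$ $(0\le\lambda\le1)$. Factors of that type cannot be classified up to isomorphism by countable structures.
\end{theorem}

\begin{theorem}\label{t2}
For every countable language $\cL$, isomorphism in $\Mod(\cL)$ Borel reduces to isomorphism of $\II_1$ factors. There is no Borel reduction in the opposite direction.
\end{theorem}

\begin{theorem}\label{t3}
The pairs of isomorphic $\II_1$ factors form a complete analytic set.
\end{theorem}

The proof of Theorem \ref{t1} in \cite{st} combines the non-classification of free group actions up to orbit equivalence with Popa's uniqueness theorem for HT Cartan subalgebras \cite{popa-ht}. The infinite types then need HT Betti numbers, uniqueness of McDuff decompositions, the structure theory of type $\III$ factors and, for $\III_0$, Krieger's theorem. Other proofs were later found for type $\III_0$, using ITPFI factors \cite{st-aw}, and for type $\III_1$, using free Araki--Woods factors \cite{stv}. We know of no earlier proof that covers all types without deformation/rigidity theory.

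We use none of these results. We write down $\II_1$ factors $M_x$, indexed by real sequences $x$, in which $x$ appears as the list of phases in a family of commutation relations. A summable change of $x$ does not change $M_x$. Property (T) shows that an isomorphism class contains only countably many uniformly separated parameters, even after tensoring with an arbitrary fixed factor. Hjorth's turbulence theorem, on which the earlier proofs also rest, finishes the argument. We never have to decide when two of the $M_x$ are isomorphic.

The ingredients have a history. Combining property (T) with separability goes back to Connes \cite{connes}. Our version is closest to those of Ozawa \cite{ozawa} and of Nicoara, Popa and Sasyk \cite{nps}, the latter for group algebras twisted by scalar cocycles. Adding a free generator to a rigid action and varying it is the method of \cite{gp,tornquist}, also followed in \cite{st}. Actions of free products on the hyperfinite factor are studied in \cite{ipp}, and translation by $\ell^1$ is the source of turbulence in one of the arguments of \cite{stv}. What we add is the particular family, together with an estimate that needs no trace on the ambient algebra.

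Theorem \ref{t2} was obtained in \cite{st} from Popa's strong rigidity theorem for Bernoulli actions \cite{popa-sr}. We use instead the lighter spectral gap method of Popa's paper \cite{popa-ind}, which for locally finite groups can be carried out from scratch. We claim no novelty for that method.

The factors are constructed in \S2. Theorem \ref{t1} is proved in \S3.1, and Theorems \ref{t2} and \ref{t3} in \S3.2. Two questions are recorded in \S4.

\section{Von Neumann algebras}

We write $\tau$ for the trace of a $\II_1$ factor, $\|z\|_2=\tau(z^*z)^{1/2}$, and $E_B$ for the trace preserving expectation onto a subalgebra $B$. The unitary group of $B$ is $\cU(B)$.

\subsection{Crossed products}
Let $\sigma$ be an action of a countable group $\Lambda$ on a $\II_1$ factor $R$. The crossed product $R\rtimes_\sigma\Lambda$ is generated by $R$ and a unitary representation $(u_\gamma)_{\gamma\in\Lambda}$. It has a faithful normal trace extending that of $R$, and
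\begin{equation}\label{cp}
u_\gamma ru_\gamma^*=\sigma_\gamma(r),\qquad \tau(ru_\gamma)=0\ \text{ if }\gamma\ne1\qquad(r\in R).
\end{equation}
These properties determine it up to isomorphism. Each element has an expansion $z=\sum_\gamma z_\gamma u_\gamma$ with $z_\gamma\in R$ and $\|z\|_2^2=\sum_\gamma\|z_\gamma\|_2^2$.

\subsection{The factors $M(G,x)$}
Let $G$ be a countably infinite group and $x\in\R^G$. Put
$$R=\overline{\bigotimes_{g\in G}}\,M_2(\C),\qquad \Lambda=G*\langle t\rangle,\qquad \langle t\rangle\simeq\Z.$$
For $b\in M_2(\C)$, let $b_g\in R$ be the copy of $b$ in position $g$. Define an action $\sigma^x$ of $\Lambda$ on $R$ by
$$\sigma^x_h(b_g)=b_{hg}\quad(h\in G),\qquad \sigma^x_t=\bigotimes_{g\in G}\Ad\,\diag(e^{ix_g},1),$$
and set $M(G,x)=R\rtimes_{\sigma^x}\Lambda$. If $a=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, then in $M(G,x)$ we have
\begin{equation}\label{rel}
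a_g=u_g\,a_1\,u_{g^{-1}},\qquad u_t\,a_g=e^{ix_g}\,a_g\,u_t\qquad(g\in G).
\end{equation}

Let $N$ be the kernel of the retraction $\Lambda\to G$ that sends $t$ to $1$. Every $\gamma\ne1$ in $\Lambda$ has infinitely many $N$-conjugates: conjugate by the powers of $t$, or, if $\gamma\in\langle t\rangle$, by the powers of $gtg^{-1}$ with $1\neq g\in G$. If $z$ commutes with $u_k$ for all $k\in N$, then the square summable function $\gamma\mapsto\|z_\gamma\|_2$ is constant on $N$-conjugacy classes. Hence
\begin{equation}\label{comm}
\{u_k:k\in N\}'\cap M(G,x)\subseteq R.
\end{equation}
Since $R$ is a factor, $M(G,x)$ is a $\II_1$ factor.

The construction is Borel. Indeed, the von Neumann algebra generated by countably many operators is a Borel function of those operators \cite{effros1}. Code $G$ by a multiplication table on $\N$ with identity element $0$. Then the Hilbert space $L^2(R)\otimes\ell^2(\Lambda)$, with $\Lambda$ viewed as a set of reduced words, does not depend on $(G,x)$. On it $r\in R$ acts as $r\otimes1$, and $u_\gamma$ acts as the tensor product of $\sigma^x_\gamma$ with left translation by $\gamma$. These generators are strongly continuous in $(G,x)$. So $(G,x)\mapsto M(G,x)\ot Q$ is Borel for each fixed von Neumann algebra $Q$.

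\begin{lemma}\label{inner}
If $x-y\in\ell^1(G)$, then $M(G,x)\simeq M(G,y)$.
\end{lemma}

\begin{proof}
The product $w=\prod_g\diag(e^{i(x_g-y_g)},1)_g$ converges in norm to a unitary of $R$, and $\sigma^x_t=\Ad w\circ\sigma^y_t$. Since $\Lambda$ is a free product, the formulas $u'_g=u_g$ $(g\in G)$ and $u'_t=wu_t$ define a unitary representation of $\Lambda$ in $M(G,y)$. It implements $\sigma^x$, and $u'_\gamma\in\cU(R)u_\gamma$ for every $\gamma$. Thus $R$ and the $u'_\gamma$ generate $M(G,y)$ and satisfy \eqref{cp} for $\sigma^x$.
\end{proof}

\section{The proofs}

\subsection{Theorem \ref{t1}}
In this subsection $G=\SL(3,\Z)$ and $M_x=M(G,x)$, and $\R^G$ has the product topology. We quote two facts.

The first is that $G$ has Kazhdan's property (T) \cite{bhv}: there are a finite set $S\subseteq G$ and $\kappa>0$ such that
\begin{equation}\label{T}
\sup_{g\in G}\|\pi(g)\xi-\xi\|\le\kappa\max_{g\in S}\|\pi(g)\xi-\xi\|
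\end{equation}
for every unitary representation $\pi$ of $G$ and every vector $\xi$. (Apply the usual definition to the component of $\xi$ orthogonal to the invariant vectors.)

The second is the turbulence theorem \cite[Theorem 3.18]{hjorth}, for the standard example of $\ell^1$ acting by translation \cite[Proposition 3.25]{hjorth}.

\begin{hjorth}
Let $f:\R^G\to\Mod(\cL)$ be Borel, with $f(x)\simeq f(y)$ whenever $x-y\in\ell^1(G)$. Then $f$ maps a comeagre set into a single isomorphism class.
\end{hjorth}

Turbulence is immediate in this example. The orbits are dense and meagre. From any point $x$ of a basic open box one can reach every point of the box that differs from $x$ in finitely many coordinates, by arbitrarily small $\ell^1$ steps along a line segment inside the box.

The remaining work is in the next lemma.

\begin{lemma}\label{meagre}
Let $Q$ be any factor. Every class of the equivalence relation $M_x\ot Q\simeq M_y\ot Q$ on $\R^G$ is meagre.
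\end{lemma}

\begin{proof}
Put $d(x,y)=\sup_g|e^{ix_g}-e^{iy_g}|$. Given a class, choose a maximal subset $Y$ of it whose distinct points are at $d$-distance greater than $1$. The class is covered by the sets $\{z:d(y,z)\le1\}$, $y\in Y$. Each of these is closed and nowhere dense, because it restricts every coordinate. So it suffices to show that $Y$ is countable. Suppose it is not.

Fix isomorphisms $\theta_y$ from $M_y\ot Q$, $y\in Y$, onto one factor $\mathcal M$. Consider the finite list of symbols
$$F=\{a_1,u_t\}\cup\{u_g:g\in S\},$$
each of which names a contraction in every $M_y$. The tuples $(\theta_y(c\otimes1))_{c\in F}$ lie in a finite power of the unit ball of $\mathcal M$, which is separable and metrizable in the strong$^*$ topology. As $Y$ is uncountable, there are $x\in Y$ and $y^n\in Y\setminus\{x\}$ such that the tuples of the $y^n$ converge to the tuple of $x$. The unital $*$-homomorphisms
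$$\varphi_n:M_{y^n}\to M_x\ot Q,\qquad\varphi_n(c)=\theta_x^{-1}\theta_{y^n}(c\otimes1),$$
then satisfy $\varphi_n(c)\to c\otimes1$ strongly$^*$ for $c\in F$.

Let $Q$ act on $\cK$, and let $\mathrm{HS}(\cK)$ be the Hilbert space of Hilbert--Schmidt operators on $\cK$. Left and right multiplication make $L^2(M_x)\otimes\mathrm{HS}(\cK)$ a normal bimodule over $M_x\ot Q$. Take $\xi=1\otimes\eta$ with $\eta$ a unit vector. Identifying $M_x$ with $M_x\otimes1$, we have
$$c\xi=\xi c,\qquad\|c\xi\|=\|c\|_2\qquad(c\in M_x).$$
For a word $c$ in the symbols $a_1$, $u_t$ and $u_g$ $(g\in G)$, put
$$\delta_n(c)=\|c\xi-\xi\varphi_n(c)\|,$$
where the first $c$ is evaluated in $M_x$ and the second in $M_{y^n}$. Since $c\xi=\xi c$, the numbers $\varepsilon_n=\max_{c\in F}\delta_n(c)$ tend to $0$. All words are contractions, so
$$\delta_n(cc')\le\delta_n(c)+\delta_n(c').$$

Apply \eqref{T} to the representation $\pi(g)\zeta=u_g\,\zeta\,\varphi_n(u_g)^*$. This gives $\delta_n(u_g)\le\kappa\varepsilon_n$ for \emph{all} $g\in G$. Writing $a_g=u_ga_1u_{g^{-1}}$, we find that $\delta_n(u_ta_g)$ and $\delta_n(a_gu_t)$ are at most $(2\kappa+2)\varepsilon_n$. By \eqref{rel}, used both in $M_x$ and in $M_{y^n}$,
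$$(e^{ix_g}-e^{iy^n_g})\,a_gu_t\xi=\big(u_ta_g\xi-\xi\varphi_n(u_ta_g)\big)-e^{iy^n_g}\big(a_gu_t\xi-\xi\varphi_n(a_gu_t)\big).$$
Since $\|a_gu_t\xi\|=\|a\|_2=1/\sqrt2$, it follows that
$$1<d(x,y^n)\le\sqrt2\,(4\kappa+4)\,\varepsilon_n\longrightarrow0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $Q$ be any factor of the given type. Tensoring with a $\II_1$ factor preserves each of the listed types, so every $M_x\ot Q$ has that type. (For the subtypes of $\III$: the modular group of $\tau\otimes\psi$ is $\mathrm{id}\otimes\sigma^\psi$, so $M_x\ot Q$ and $Q$ have the same flow of weights.)

Suppose that $f$ is a Borel reduction of isomorphism of factors of this type to isomorphism in $\Mod(\cL)$. By Lemma \ref{inner}, Hjorth's theorem applies to the Borel map $x\mapsto f(M_x\ot Q)$. So the factors $M_x\ot Q$ are mutually isomorphic for a comeagre set of $x$, contrary to Lemma \ref{meagre}.
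\end{proof}

The proof shows more than was stated: for \emph{every} factor $Q$, the factors $M\ot Q$ with $M$ of type $\II_1$ are not classifiable by countable structures. For $Q=R$ this recovers the result on McDuff factors in \cite{sasyk}.

\subsection{Theorems \ref{t2} and \ref{t3}}
We now fix $x=0$ and vary the group. Recall that a group is ICC if all its nontrivial conjugacy classes are infinite.

\begin{proposition}\label{remember}
Let $G$ and $H$ be countably infinite, locally finite ICC groups. If $M(G,0)\simeq M(H,0)$, then $G\simeq H$.
\end{proposition}

The proof uses the basic theory of the Murray--von Neumann dimension and the Jones index \cite{jones,pp}, in particular the following facts about $\II_1$ factors.
\begin{itemize}
\item The fixed point algebra of an outer action of a finite group is a subfactor of finite index.
\item A factor is finitely generated as a right module over any subfactor of finite index.
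\item Call a bimodule \emph{bifinite} if its left and right dimensions are finite. For a nonzero bifinite bimodule, the right action has finite index in the commutant of the left action, and the bimodule is a finite direct sum of irreducible ones.
\end{itemize}

Let $G$ be as in the proposition and $M=M(G,0)$. The group $N$ now acts trivially on $R$, so $P=\{u_k:k\in N\}''$ commutes with $R$. Let $D$ be the algebra generated by $R$ and $P$. It is normalized by the $u_g$, and $L^2(M)=\bigoplus_{g\in G}L^2(D)u_g$. By \eqref{comm}, $D'\cap M=\C$. In particular $D$ is a $\II_1$ factor, and $\Ad u_g$ is outer on $D$ for $1\ne g\in G$.

A bounded sequence $(z_n)$ in $M$ is \emph{central} if $\|[z_n,z]\|_2\to0$ for all $z\in M$. The next lemma is the classical free group argument of Murray and von Neumann \cite{mvn}.

\begin{lemma}\label{central}
If $(z_n)$ is central in $M$, then $\|z_n-E_R(z_n)\|_2\to0$.
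\end{lemma}

\begin{proof}
For $W\subseteq\Lambda$ put $\nu_n(W)=\sum_{\gamma\in W}\|(z_n)_\gamma\|_2^2$. These measures have bounded total mass, and for $k\in\Lambda$,
$$|\nu_n(kWk^{-1})^{1/2}-\nu_n(W)^{1/2}|\le\|[z_n,u_k]\|_2\to0.$$
Let $W$ be the set of reduced words that begin with a nonzero power of $t$. The infinitely many sets $gWg^{-1}$, $g\in G$, are pairwise disjoint, so $\nu_n(W)\to0$. As $W\cup tWt^{-1}=\Lambda\setminus\{1\}$, we get $\nu_n(\Lambda\setminus\{1\})\to0$.
\end{proof}

Write $G$ as an increasing union of finite subgroups $G_n$. Let $C_n\subseteq R$ be the tensor product over the positions outside $G_n$, and let $R_n$ be the algebra of $G_n$-fixed points in $C_n$. Put $D_n=\sum_{g\in G_n}Du_g$, a von Neumann subalgebra of $M$.

\begin{lemma}\label{tails}
\textup{(a)} Any sequence $r_n\in\cU(R_n)$ is central in $M$.

\textup{(b)} $R_n$ is a subfactor of finite index in $R$.

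\textup{(c)} $R_n'\cap M\subseteq D_n$.
\end{lemma}

\begin{proof}
Part (a) holds because $R_n$ commutes with $u_t$, and with $u_g$ and $b_g$ for all $g\in G_n$ and $b\in M_2(\C)$.

For (b) and (c) we use one observation. Let $g\in G$, and let $v_k\in\cU(R)$ be a central sequence of $D$ with $v_k^*\sigma_g(v_k)\to0$ weakly. If $d\in D$ satisfies $v_kd=d\sigma_g(v_k)$ for all $k$, then $d=0$, because
$$\|d\|_2^2=\tau(d^*v_k^*d\sigma_g(v_k))=\tau(d^*d\,v_k^*\sigma_g(v_k))+o(1)\to0.$$
Let $s=\diag(1,-1)$, and let $k$ run through an enumeration of $G\setminus G_n$.

Taking $v_k=s_k$ and $1\neq g\in G_n$ shows that $G_n$ acts outerly on $C_n$. Since $R$ is a matrix algebra over $C_n$, (b) follows.

For (c), let $z=\sum_gd_gu_g$, with $d_g\in D$, commute with $R_n$. Take $v_k=\prod_{h\in G_n}s_{hk}\in R_n$, so that $v_kd_g=d_g\sigma_g(v_k)$ for every $g$. If $g\notin G_n$, then $v_k$ and $\sigma_g(v_k)$ occupy disjoint sets of positions, which eventually avoid any given finite set. The observation gives $d_g=0$.
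\end{proof}

Now identify $M=M(G,0)$ with $M(H,0)$, and mark the objects coming from $H$ with a tilde. A \emph{subbimodule} will mean a nonzero closed $D$-$\tilde D$-subbimodule of $L^2(M)$. The next lemma follows the proof of \cite[Theorem 3.5]{popa-ind}.

\begin{lemma}\label{intertwine}
Some subbimodule has finite right dimension, and some subbimodule has finite left dimension.
\end{lemma}

\begin{proof}
Distances refer to $\|\cdot\|_2$. By Lemmas \ref{central} and \ref{tails}(a), we can fix $n$ such that every unitary of $R_n$ is within $1/4$ of $\tilde R$ and every unitary of $\tilde R_n$ is within $1/4$ of $R$.

Let $w\in\cU(P)$. Since $w$ commutes with $R$, we have $\|rwr^*-w\|_2\le1/2$ for all $r\in\cU(\tilde R_n)$. The element of least $2$-norm in the closed convex hull of these $rwr^*$ lies in $\tilde R_n'\cap M\subseteq\tilde D_n$. So $w$ is within $1/2$ of the unit ball of $\tilde D_n$. Consequently every element $c$ of the group $\mathcal G=\cU(R_n)\,\cU(P)$ is within $3/4$ of $\tilde D_n$. If $p$ denotes the projection onto $L^2(\tilde D_n)$, this says that $\langle c^*pc\,1,1\rangle\ge7/16$.

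The commutant of the right action of $\tilde D$ contains $M$ and $p$. It has a semifinite trace $\Tr$ that measures right dimension, and $\Tr(p)=|H_n|$. Let $T$ be the unique element minimizing $\Tr(T^2)$ in the weakly closed convex hull of $\{c^*pc:c\in\mathcal G\}$. Then $T$ commutes with $\mathcal G$, and
$$0\le T\le1,\qquad\Tr(T)\le|H_n|,\qquad\langle T1,1\rangle\ge7/16.$$
The spectral subspace $\cK_0$ of $T$ for $[1/4,1]$ is therefore a nonzero right $\tilde D$-module of finite dimension, invariant under $R_n$ and $P$ on the left. By Lemma \ref{tails}(b), $R=m_1R_n+\dots+m_lR_n$ for some $m_i\in R$. The closure of $\sum_im_i\cK_0$ is invariant under both $R$ and $P$, so it is a subbimodule of finite right dimension.

For the second assertion, exchange $G$ and $H$ and take adjoints.
\end{proof}

The last step is a variant of \cite[Lemma 8.4]{ipp}.

\begin{proof}[Proof of Proposition \ref{remember}]
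For any subbimodule $\cK$, the translates $u_g\cK$, $g\in G$, span $L^2(M)$. Indeed, the projection onto their closed span is right multiplication by an element of $\tilde D'\cap M=\C$. Likewise the $\cK\tilde u_h$, $h\in H$, span $L^2(M)$. Also, two subbimodules that are not orthogonal contain isomorphic subbimodules, by polar decomposition of the projection from one to the other.

By Lemma \ref{intertwine}, some translate of a subbimodule of finite right dimension is not orthogonal to one of finite left dimension. So bifinite subbimodules exist, and the set $I$ of isomorphism classes of irreducible bifinite subbimodules is nonempty. The group $G\times H$ acts on $I$ by $\cK\mapsto u_g\cK\tilde u_h^*$. By the previous paragraph, each of $G$ and $H$ acts transitively.

We claim that stabilizers in $H$ are finite. Fix $[\cK]\in I$. Let $L$ be the commutant of $D$ on $\cK$, and let $B\subseteq L$ be the finite index subfactor given by the right action of $\tilde D$. For each $h$ in the stabilizer, choose a unitary bimodule isomorphism $\psi_h:\cK\tilde u_h\to\cK$. Then $w_h:\zeta\mapsto\psi_h(\zeta\tilde u_h)$ is a unitary in $L$ that implements on $B$ the automorphism corresponding to $\Ad\tilde u_h^*$. For $h\neq h'$, the unitary $w_h^*w_{h'}$ implements an outer automorphism of $B$, so $E_B(w_h^*w_{h'})=0$. The right $B$-modules $w_hL^2(B)\subseteq L^2(L)$ are thus pairwise orthogonal and of dimension $1$. There are at most $[L:B]$ of them, which proves the claim.

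Since $G$ is transitive and commutes with $H$, an element of $H$ that fixes one point of $I$ fixes all points. The stabilizers in $H$ are therefore finite normal subgroups, and they are trivial because $H$ is ICC. By symmetry the same holds for $G$. So $G$ and $H$ both act simply transitively, and the stabilizer of a point in $G\times H$ is the graph of an isomorphism $G\to H$.
\end{proof}

As in \cite{st}, structures are coded by groups through the following result \cite{mekler,fs}.

\begin{mekler}
Let $p$ be an odd prime and $\cL$ a countable language. Isomorphism in $\Mod(\cL)$ Borel reduces to isomorphism of countably infinite groups of exponent $p$ and nilpotency class at most $2$.
\end{mekler}

\begin{proof}[Proof of Theorem \ref{t2}]
A group $A$ of this kind is locally finite. The wreath product $G_A=(\bigoplus_A\Z/2\Z)\rtimes A$ is then locally finite too, and it is ICC because $A$ is infinite. Since $p$ is odd, the elements of $G_A$ with $g^2=1$ are exactly those of $\bigoplus_A\Z/2\Z$, so $G_A$ determines $A$ up to isomorphism. A multiplication table for $G_A$ can be computed from one for $A$. By Proposition \ref{remember}, $A\mapsto M(G_A,0)$ is therefore a Borel reduction to isomorphism of $\II_1$ factors. Theorem \ref{t1} excludes a reduction of the latter to isomorphism in $\Mod(\cL)$.
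\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The deduction is that of \cite{st}. Factors $M$ and $M_0$ on $\cH$ are isomorphic exactly when $M\otimes1$ and $M_0\otimes1$ are unitarily conjugate on $\cH\otimes\cH$, and this is an analytic condition \cite{effros2}. Isomorphism of countable graphs is complete analytic \cite{fs}, so completeness follows from Theorem \ref{t2}.
\end{proof}

\section{Some open problems}

The factors $M(G,x)$ contain free group factors and so are not injective. Our argument therefore does not recover the separate results of \cite{st,st-aw} on injective factors of type $\III_0$. It also leaves two questions that we have not been able to answer.

Lemma \ref{meagre} shows that isomorphism classes in our family are small, but does not describe them.

\begin{problem}
For $G=\SL(3,\Z)$, exactly when is $M(G,x)\simeq M(G,y)$?
\end{problem}

The proof of Theorem \ref{t1} works for every countably infinite group with property (T), and it uses that property only once.

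\begin{problem}
For which other groups $G$ are the classes of the relation $M(G,x)\simeq M(G,y)$ meagre? Is $\Z$ such a group?
\end{problem}

\end{document}
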